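\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\A}{{\mathsf A}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ls}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}

\begin{document}

\title{Widom's connectedness theorem for abstract\\
and noncommutative Hardy spaces}
\author{Claude}
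\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be an antisymmetric subdiagonal algebra of a finite von Neumann
algebra $\M$. We show that, when $\M$ is commutative, every Toeplitz
operator on $H^p(\A)$, $1<p<\infty$, has connected spectrum. This extends
Widom's theorem to all weak*-Dirichlet algebras. For noncommutative $\M$
the theorem fails. On a nonabelian bi-ordered group, and on any
left-ordered group with a nonabelian free subgroup, every nonempty compact
plane set is a Hausdorff limit of spectra of Toeplitz operators. Thus
Widom's theorem holds on a bi-ordered group exactly when the group is
abelian.
\end{abstract}

\section{Introduction}

We are concerned with the spectra of Toeplitz operators on the Hardy spaces
of Arveson's subdiagonal algebras \cite{arv}. Let $\M$ be a von Neumann
algebra with a normal faithful tracial state $\tau$. An {\it antisymmetric
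subdiagonal algebra} of $\M$ is a unital w*-closed subalgebra $\A$ such that
\begin{enumerate}[i)]
\item $\A+\A^*$ is w*-dense in $\M$;
\item $\tau(ab)=\tau(a)\tau(b)$ whenever $a,b\in\A$.
\end{enumerate}
Here a star on a set of operators means the set of their adjoints. For
commutative $\M$ these are the weak*-Dirichlet algebras of \cite{sw}. We
write $H^p=H^p(\A)$ and $H^p_0$ for the closures in $L^p=L^p(\M)$ of $\A$
and of $\A\cap\ker\tau$. For $1<p<\infty$ the {\it Riesz projection} $P$ is
bounded on $L^p$, with range $H^p$ and kernel $(H^p_0)^*$; see
\cite{mw,ran}. The {\it Toeplitz operator} with symbol $\f\in\M$ is
$$T_\f:H^p\to H^p,\qquad T_\f h=P(\f h).$$

The basic examples come from ordered groups. Let $G$ be a group with a left
invariant total order and put $G_+=\{g\in G: g\ge1\}$. We take for $\M$ the
group von Neumann algebra of $G$ and for $\A$ the w*-closed span of $G_+$.
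Then $H^2=\ell^2(G_+)$, and $T_\f$ is the compression of a convolution
operator to $G_+$. The group $\Z$ gives the classical operators on the
circle, and abelian groups give the setting of Helson and Lowdenslager
\cite{hl}. We call $G$ {\it bi-ordered} if the order is right invariant too.

In answer to a question of Halmos, Widom \cite{w1,w2} proved that every
Toeplitz operator on $H^p(\T)$ has connected spectrum; see also
\cite[Chapter 7]{dou}. Murphy \cite{m1,m2,m3} carried much of the classical
theory over to ordered abelian groups and to abstract Hardy spaces. He
obtained connectedness for special symbols: real ones, analytic ones and, on
ordered abelian groups, continuous ones. Toeplitz operators associated with
subdiagonal algebras were later studied by Marsalli and West \cite{mwt} and
by Prunaru \cite{pru}. As far as we know, the problem of extending Widom's
theorem to arbitrary bounded symbols has remained open in these settings,
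already for ordered abelian groups.

Our purpose is to answer this question. The answer is affirmative for every
commutative $\M$ (Theorem \ref{connected}) and negative in general. One part
of Widom's theorem always survives: the spectrum of the symbol lies in a
single component of the spectrum of $T_\f$ (Theorem \ref{one component}).
But on a nonabelian bi-ordered group the other components can be placed
almost at will (Theorem \ref{groups}). So for bi-ordered groups Widom's
theorem characterizes commutativity (Corollary \ref{dichotomy}).

The difficulty in the positive result is that $\A$ has no analogue of the
coordinate function $z$. We work instead with the following three facts. Let
$1<p<\infty$ and $1/p+1/q=1$. First,
\begin{equation}\label{basic}
H^pH^q\subset H^1,\qquad H^1\cap(H^1)^*=\C1,\qquad
\tau(hk)=\tau(h)\tau(k)\quad(h\in H^p,\ k\in H^q);
\end{equation}
see \cite[Corollary 2.2 and the proof of Theorem 3.1]{bx}. Second, we have
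Jensen's inequality
\begin{equation}\label{jensen}
|\tau(h)|\le\Delta(h):=\exp\tau(\log|h|),\qquad h\in H^p;
\end{equation}
see \cite{arv,lab} and \cite[Corollary 2.3]{bx}. Third, by Arveson's
Szeg\"o type factorization \cite{arv}, applied to $\A^*$, every invertible
$w\in\M$ can be written as
\begin{equation}\label{szego}
w=hu\quad\mbox{with $h\in\A$ and $u\in\M$ unitary.}
\end{equation}

The negative result rests on a different observation. Block Toeplitz
operators on the circle are well known to have disconnected spectra at
times. For instance, the nilpotent symbol
$\binom{1}{-\bar z}\,(1\ \ z)$ gives the spectrum $\{0,1\}$. An
antisymmetric algebra contains no matrix units, so this example cannot be
copied directly. Our new device is to concentrate it near one point of the
spectrum of an analytic unitary. There, two suitable elements of $\M$ behave
like independent rows of a matrix and almost commute with $P$.

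Section 2 contains the factorization of the symbol of an invertible Toeplitz
operator and its first consequence. The commutative case is treated in
section 3. Section 4 gives a general criterion for the failure of Widom's
theorem, and section 5 verifies it for ordered groups.

Throughout, $\A$ is an antisymmetric subdiagonal algebra of $(\M,\tau)$ and
$\sigma(\cdot)$ denotes the spectrum. In sections 2 and 3 we fix
$1<p<\infty$ with conjugate index $q$; afterwards $p=2$.

\section{Factorization of the symbol}

Since $P$ is bounded, the pairing $\tau(g^*f)$ identifies the conjugate dual
of $H^p$ with $H^q$. The adjoint of $T_x$ is then $T_{x^*}$, so one of these
operators is invertible iff the other is.

The next proposition is the present form of two classical results: the
Hartman-Wintner spectral inclusion (cf.\ \cite{m3,pru}) and the Wiener-Hopf
inversion formula. We give the short proof in full.

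\begin{prop}\label{factorization}
Let $x\in\M$ be such that $T_x$ is invertible on $H^p$. Put
$$f=T_x^{-1}1\in H^p,\qquad g=T_{x^*}^{-1}1\in H^q,\qquad l=g^*x,\qquad
d=\tau(f).$$
Then $x$ is invertible in $\M$, $l\in H^q$, $\tau(l)=1$, $d\neq0$ and
\begin{equation}\label{lf}
lf=fl=d,\qquad fg^*=d\,x^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{inverse}
T_x^{-1}a=d^{-1}f\,P(g^*a),\qquad a\in\A.
\end{equation}
\end{prop}

\pf There is $c>0$ such that $\|xh\|_p\ge c\|h\|_p$ for $h\in H^p$. By
(\ref{szego}), $\|xw\|_p\ge c\|w\|_p$ for every invertible $w\in\M$, hence
by continuity for every positive $w\in\M$. It follows that the spectral
projection of $|x|$ corresponding to $[0,c/2]$ is zero. As $\M$ is finite,
$x$ is invertible.

The equations $P(xf)=1$ and $P(x^*g)=1$ say that $xf=k^*$ and $x^*g=l^*$,
where $k\in H^p$, $l\in H^q$ and $\tau(k)=\tau(l)=1$. Thus
$$lf=g^*xf=(kg)^*\in H^1\cap(H^1)^*,$$
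and $lf=\tau(l)\tau(f)=d$ by (\ref{basic}). By (\ref{jensen}),
$\Delta(l)\ge1$, so $l$ is injective. Since $f\ne0$, we get $d\ne0$.
One-sided inverses are two-sided in the algebra of operators affiliated with
$\M$. Hence $fl=d$, and (\ref{lf}) follows.

Finally let $h=T_x^{-1}a$, so that $xh=a+r^*$ with $r\in H_0^p$. Write also
$g^*a=P(g^*a)+s^*$ with $s\in H^q_0$. Then
$$lh-P(g^*a)=(s+rg)^*\in H^1\cap(H^1_0)^*=\{0\}.$$
Multiplication on the left by $d^{-1}f$ gives (\ref{inverse}).\cqd

In particular, $\sigma(\f)\subset\sigma(T_\f)$ for all $\f\in\M$.

We now let the symbol vary. Fix $x,y\in\M$ and put $x_\la=x+\la y$. On the
open set where $T_{x_\la}$ is invertible, Proposition \ref{factorization}
defines $f_\la$, $g_\la$, $l_\la$ and $d_\la$. The functions $f_\la$,
$g_\la^*$ and $d_\la$ are holomorphic there, with values in $L^p$, $L^q$ and
$\C\setminus\{0\}$ respectively. Differentiating
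$x_\la f_\la-1\in(H^p_0)^*$ and multiplying on the left by $g_\la^*$, we
obtain
\begin{equation}\label{derivative}
g_\la^*\,y\,f_\la+l_\la f_\la'\in(H^1_0)^*.
\end{equation}
Take the trace. By (\ref{basic}) and (\ref{lf}),
\begin{equation}\label{d prime}
d_\la'=-\tau(y f_\la g_\la^*)=-d_\la\,\tau(y\,x_\la^{-1}).
\end{equation}

We will use twice the standard fact that two different components of a
compact plane set are separated by a Jordan polygon disjoint from that set.

\begin{thm}\label{one component}
For every $\f\in\M$, the set $\sigma(\f)$ is contained in a single component
of $\sigma(T_\f)$.
\end{thm}

\pf Otherwise there is a Jordan polygon $\gamma$, disjoint from
$\sigma(T_\f)$, with points of $\sigma(\f)$ on both sides. The Riesz
idempotent
$$E=\frac1{2\pi i}\int_\gamma(\la-\f)^{-1}\,d\la\in\M$$
is then different from $0$ and $1$. An idempotent has the same trace as its
range projection, so $0<\tau(E)<1$. On the other hand, (\ref{d prime}) for
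$x_\la=\la-\f$ shows that $-\tau(E)$ is the winding number of $d_\la$ along
$\gamma$, which is an integer.\cqd

\section{Connectedness in the commutative case}

In this section $\M=L^\infty(X,m)$ for a probability space $(X,m)$. We first
prove a continuity principle for invertibility. The idea of solving a
differential equation in the parameter, separately at each point of $X$, is
Widom's \cite{w1,w2}. Formula (\ref{inverse}) will let us pass from its
solution to the whole inverse operator.

Recall that a holomorphic function $F$ from an open set into $L^r(X)$,
$r\ge1$, has a version $F(\la,\omega)$ that is holomorphic in $\la$ for
almost every $\omega\in X$. Derivatives and contour integrals of $F$ may be
computed pointwise. This is seen by expanding $F$ in power series on
countably many discs.

\begin{prop}\label{continuity}
Let $\Omega$ be a bounded Jordan domain with piecewise smooth boundary, and
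let $x_\la=x+\la y$ with $x,y\in L^\infty(X)$. Assume that $x_\la$ is
invertible for $\la\in\overline\Omega$ and that $T_{x_\la}$ is invertible
for $\la\in\partial\Omega$. Then $T_{x_\la}$ is invertible for all
$\la\in\Omega$.
\end{prop}

\pf Choose a simply connected open set $U\supset\overline\Omega$ on which
$x_\la$ is invertible. Choose also a connected open set $V$, with
$\partial\Omega\subset V\subset U$, on which $T_{x_\la}$ is invertible. Fix
$\la_0\in\partial\Omega$ and put
$$u_\la=\int_{\la_0}^\la y\,x_\mu^{-1}\,d\mu,\qquad w_\la=Pu_\la,
\qquad \la\in U.$$
These functions are holomorphic on $U$, with values in $L^\infty$ and $L^2$
respectively. By (\ref{d prime}),
$d_\la=d_{\la_0}\exp(-\tau(u_\la))$ on $V$. So $d_\la$ extends to a
zero-free holomorphic function on $U$.

By commutativity and (\ref{lf}), the first term in (\ref{derivative}) equals
the bounded function $d_\la u_\la'$. Therefore
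$$l_\la f_\la'+d_\la\,P(u_\la')\in H^1\cap(H^1_0)^*=\{0\}.$$
Multiplying by $f_\la/d_\la$, we find $f_\la'=-f_\la w_\la'$ on $V$. Since
$V$ is connected, for almost every $\omega$ we have
$$f(\la,\omega)=f(\la_0,\omega)\,e^{-w(\la,\omega)},\qquad\la\in V.$$
By (\ref{lf}), $f(\la_0,\omega)\ne0$ almost everywhere. Thus, for almost
every $\omega$, the function $f(\cdot,\omega)$ has a zero-free holomorphic
extension to $U$. The same is then true of
$$g^*(\la,\omega)=\frac{d_\la}{x_\la(\omega)\,f(\la,\omega)}\,.$$

Inside $\Omega$ these extensions are given pointwise by Cauchy integrals
over $\partial\Omega$. On $\partial\Omega$ the functions $f_\la$ and
$g_\la^*$ are continuous with values in $L^p$ and $L^q$. Hence the
extensions are holomorphic on $\Omega\cup V$ as $L^p$- and $L^q$-valued
functions. It follows that, for each $a\in\A$, the function
$d_\la^{-1}f_\la P(g_\la^*a)$ is holomorphic on $\Omega\cup V$ with values
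in $L^1$. By (\ref{inverse}) and Cauchy's theorem,
$\int_{\partial\Omega}T_{x_\mu}^{-1}a\,d\mu=0$. As $\A$ is dense in $H^p$,
\begin{equation}\label{vanishing}
\int_{\partial\Omega}T_{x_\mu}^{-1}\,d\mu=0.
\end{equation}
Now for $\la\in\Omega$ define the bounded operator
$$R_\la=\frac1{2\pi i}\int_{\partial\Omega}T_{x_\mu}^{-1}\,
\frac{d\mu}{\mu-\la}\,.$$
Since $T_{x_\la}=T_{x_\mu}-(\mu-\la)T_y$, (\ref{vanishing}) gives
$T_{x_\la}R_\la=R_\la T_{x_\la}=1$.\cqd

\begin{thm}\label{connected}
Let $\A$ be a weak*-Dirichlet algebra in $L^\infty(X,m)$ and let
$1<p<\infty$. Then every Toeplitz operator on $H^p(\A)$ has connected
spectrum.
\end{thm}

\pf Suppose that a Jordan polygon $\gamma$, disjoint from $\sigma(T_\f)$,
has points of $\sigma(T_\f)$ on both sides. By Theorem \ref{one component},
$\sigma(\f)$ lies on one side only.

If $\sigma(\f)$ lies outside $\gamma$, apply Proposition \ref{continuity} to
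$x_\la=\la-\f$ and the interior of $\gamma$. We conclude that $T_\f$ has no
spectrum inside $\gamma$, a contradiction.

If $\sigma(\f)$ lies inside $\gamma$, pick a point $\alpha$ inside $\gamma$.
Let $\Omega$ be the image of the exterior of $\gamma$, including $\infty$,
under $\la\mapsto\mu=1/(\la-\alpha)$. Put $x_\mu=1-\mu(\f-\alpha)$. Then
$x_0=1$ and $x_\mu=\mu(\la-\f)$ for $\mu\ne0$, so Proposition
\ref{continuity} applies again. Hence $T_\f$ has no spectrum outside
$\gamma$, which is also a contradiction.\cqd

\begin{cor}\label{abelian}
Let $G$ be an ordered abelian group. For every $\f\in L^\infty(\widehat G)$
and $1<p<\infty$, the spectrum of $T_\f$ on $H^p(\widehat G)$ is connected.
\end{cor}

For example, this covers the compression of an arbitrary bounded convolution
operator on $\ell^2(\Z^2)$ to a half-plane of irrational slope.

\section{Toeplitz operators with prescribed spectra}

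We return to a general $\M$ and take $p=2$. Elements of $\M$ act on $L^2$ by
left multiplication. Put
$$\kappa_n(t)=\Big(\frac{1+t}2\Big)^n,\qquad t\in\T.$$
In the following criterion, functions of $Z$ are computed in the algebra
$e\M e$, whose unit is $e$. Condition ii) says that $e$ and $v$ move the
edge of $H^2$ by a bounded amount, measured in powers of $Z$. Condition iii)
is the only one that requires noncommutativity.

\begin{thm}\label{criterion}
Let $e\in\M$ be a projection, let $Z$ be a unitary of $e\M e$, and let
$v\in\M$ satisfy $v^*v=e$. Assume that there are a closed subspace
$\Ls\subset eL^2$, an integer $K\ge1$ and an open arc $I\subset\T$ such that
\begin{enumerate}[\rm i)]
\item $Z\Ls\subset\Ls$ and $Z\Ls\neq\Ls$;
\item for $c=e$ and for $c=v$,
$$cZ^K\Ls\subset H^2\quad\mbox{and}\quad
c\,(eL^2\ominus Z^{-K}\Ls)\perp H^2;$$
\item $\lim_n\|\kappa_n(\bar\zeta Z)\,v\,\kappa_n(\bar\xi Z)^*\|=0$ for all
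$\zeta,\xi\in I$.
\end{enumerate}
Then for every nonempty compact set $S\subset\C$ and every $\e>0$ there is
$\f\in\M$ such that the Hausdorff distance between $\sigma(T_\f)$ and $S$ is
at most $\e$.
\end{thm}

\pf We may assume that $S$ is finite and, adding a constant to the symbol,
that $S=\{0,\la_1,\dots,\la_m\}$ with distinct nonzero $\la_j$. We may also
assume that $\e$ is less than half the distance between any two points of
$S$. Choose distinct points $\zeta_1,\dots,\zeta_m\in I$. For $0<r<1$ put
$$\beta_r(t)=\frac{t-r}{1-rt}\,,\qquad
\theta_r(t)=\frac{1+\beta_r(t)}2=\frac{(1-r)(1+t)}{2(1-rt)}\,,$$
and
$$u_j=\beta_r(\bar\zeta_jZ),\qquad
\psi_j=\theta_r(\bar\zeta_jZ)=\frac{e+u_j}2\,.$$
These operators commute, and the $u_j$ are unitaries of $e\M e$. For
operators depending on $r$ we write $X\approx Y$ if $\|X-Y\|\to0$ as
$r\to1$. We have $|\theta_r|\le1$ on $\T$, and $\theta_r\to0$ uniformly
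outside each neighbourhood of $1$. Hence $\|\theta_r\|_{L^2(\T)}\to0$ and,
for fixed $n$,
\begin{equation}\label{peak}
\psi_j\approx\psi_j\,\kappa_n(\bar\zeta_jZ),\qquad
\psi_i^*\psi_j\approx0\quad(i\ne j).
\end{equation}

We first show that $e$ and $v$ almost intertwine $P$ with the orthogonal
projection $Q$ onto $\Ls$. Let $Q_k=Z^kQZ^{-k}$, $k\in\Z$. By i) this
sequence decreases, and the images of the range of $Q_k-Q_{k+1}$ under the
powers of $Z$ are mutually orthogonal. Thus
$\|\psi_j(Q_k-Q_{k+1})\|\le\|\theta_r\|_{L^2(\T)}$, and so
\begin{equation}\label{band}
(Q_k-Q_{k'})\,\psi_j^*\approx0\qquad\mbox{for fixed }k,k'\in\Z.
\end{equation}
Let $c=e$ or $c=v$. By ii), $Pc-cQ$ vanishes on $Z^K\Ls$ and on
$eL^2\ominus Z^{-K}\Ls$. Therefore
$(Pc-cQ)e=(Pc-cQ)(Q_{-K}-Q_K)$, and (\ref{band}) yields
\begin{equation}\label{intertwine}
Pc\,\psi_j^*\approx cQ\,\psi_j^*.
\end{equation}

Next we claim that
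\begin{equation}\label{cross}
\psi_i\,c\,Q\,\psi_j^*\approx0\quad\mbox{and}\quad
\psi_i\,c\,\psi_j^*\approx0
\end{equation}
if $c=v$ or $c=v^*$, and also if $c=e$ and $i\ne j$. Fix $n$ and write
$k_j=\kappa_n(\bar\zeta_jZ)$. Since $QZ^{-k}=Z^{-k}Q_k$, it follows from
(\ref{peak}) and (\ref{band}) that
$$Q\psi_j^*\approx Qk_j^*\psi_j^*\approx k_j^*Q\psi_j^*.$$
Hence, for either operator in (\ref{cross}), the upper limit of the norm as
$r\to1$ is at most $\|k_i\,c\,k_j^*\|$. Now let $n\to\infty$. For $c=v$ or
$c=v^*$ the last norm tends to $0$ by iii). For $c=e$ and $i\ne j$ it tends
to $0$ because $|\kappa_1(\bar\zeta_it)\kappa_1(\bar\zeta_jt)|<1$ on $\T$.
This proves the claim.

We can now define the symbol. Let
$$a_j=\psi_j+u_j\psi_jv^*,\qquad b_j=\psi_j-u_j\psi_jv^*,$$
and
$$a=2\sum_{j=1}^m\la_ja_j,\qquad b=\sum_{j=1}^mb_j,\qquad \f=b^*a.$$
By (\ref{intertwine}), $Pb_j^*\approx Q\psi_j^*-vQ\psi_j^*u_j^*$. Using
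$v^*v=e$ and (\ref{cross}), we obtain
\begin{align*}
a_iPb_j^*&\approx\psi_iQ\psi_j^*-u_i\psi_iQ\psi_j^*u_j^*
+u_i\psi_iv^*Q\psi_j^*-\psi_ivQ\psi_j^*u_j^*\\
&\approx\delta_{ij}\,\psi_jE_j\psi_j^*,
\qquad\mbox{where } E_j=Q-u_jQu_j^*.
\end{align*}
The same computation without the projections gives $a_ib_j^*\approx0$,
because $u_j\psi_j\psi_j^*u_j^*=\psi_j\psi_j^*$. Thus
\begin{equation}\label{two products}
aPb^*\approx2\sum_{j=1}^m\la_j\,\psi_jE_j\psi_j^*,\qquad ab^*\approx0.
\end{equation}

Since $\beta_r$ belongs to the disc algebra, $u_j\Ls\subset\Ls$. So $E_j$ is
a projection and $E_ju_jE_j=0$. Moreover $E_j\ne0$. Indeed, otherwise $\Ls$
would reduce $u_j$, hence also $Z$, which is a continuous function of $u_j$;
this contradicts i). Put $V_j=\sqrt2\,\psi_jE_j$. Then
$$V_j^*V_j=\tfrac12E_j(2e+u_j+u_j^*)E_j=E_j,\qquad
V_i^*V_j\approx0\quad(i\ne j).$$
Consequently the operator $V=(V_1,\dots,V_m):\bigoplus_jE_jL^2\to L^2$
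satisfies $V^*V\approx1$. For $r$ near $1$, $W=V(V^*V)^{-1/2}$ is an
isometry and $W\approx V$. By (\ref{two products}),
$$aPb^*\approx D:=W\,{\rm diag}(\la_1,\dots,\la_m)\,W^*.$$
The operator $D$ is normal and
$\{\la_1,\dots,\la_m\}\subset\sigma(D)\subset S$.

Fix $r$ such that $\|aPb^*-D\|<\e$ and $\|ab^*\|<\e$. As $D$ is normal, the
spectrum of every operator on the segment from $D$ to $aPb^*$ lies in the
union of the open $\e$-discs centred at the points of $S$. The Riesz
idempotents of these discs vary continuously along the segment. So
$\sigma(aPb^*)$ meets the disc about each $\la_j$. Now $T_\f$ is the product
of $aP:H^2\to L^2$ and $Pb^*:L^2\to H^2$; therefore
$$\sigma(T_\f)\cup\{0\}=\sigma(aPb^*)\cup\{0\}.$$
It remains to find a point of $\sigma(T_\f)$ near $0$. But
$\sigma(\f)\subset\sigma(ab^*)\cup\{0\}$ lies in the $\e$-disc about $0$,
and $\sigma(\f)\subset\sigma(T_\f)$ by Proposition
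\ref{factorization}.\cqd

\begin{rk}
The simplest application is the magnetic version of the example following
Corollary \ref{abelian}. Let $\M$ be the twisted group von Neumann algebra
of $\Z^2$, with canonical unitaries satisfying $vZ=\eta Zv$ for some
$\eta\in\T\setminus\{1\}$. Let $\A$ be the w*-closed span of the $Z^kv^l$
with $k+sl\ge0$, where $s$ is irrational. Take $e=1$, $\Ls=H^2$ and $K>|s|$.
Then i) and ii) are clear. Since
$v\,\kappa_n(\bar\xi Z)^*=\kappa_n(\bar\xi\eta Z)^*v$, iii) holds on every
sufficiently short arc. So any nontrivial twist of this kind destroys
Widom's theorem.
\end{rk}

\section{Ordered groups}

Let $G$ be a left-ordered group, with $\M$ and $\A$ as in the introduction.
We identify $g\in G$ with the corresponding unitary of $\M$. Note that
$gH^2\subset H^2$ for $g\ge1$, and that $gH^2$ is orthogonal to the vector
$1$ for $g>1$.

We recall a theorem of Conrad \cite{con}. Suppose that the order is
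Conradian, as every bi-invariant order is. Then each nontrivial finitely
generated subgroup $H$ admits a nonzero homomorphism $\chi:H\to\R$ that is
nonnegative on $H\cap G_+$. Hence every nonabelian group with such an order
satisfies condition ii) below.

\begin{thm}\label{groups}
Let $G$ be a left-ordered group containing a nonabelian subgroup $H$ such
that either
\begin{enumerate}[\rm i)]
\item $H$ is free, or
\item there is a nonzero homomorphism $\chi:H\to\R$ with $\chi\ge0$ on
$H\cap G_+$.
\end{enumerate}
Then every nonempty compact subset of $\C$ is a limit, in the Hausdorff
metric, of spectra of Toeplitz operators on $\ell^2(G_+)$.
\end{thm}

\pf In each case we check the hypotheses of Theorem \ref{criterion}.

i) Choose $x,y\in H$ that freely generate a free group. Replacing them by
their inverses if necessary, we may assume that $x,y>1$. Take
$$e=1,\qquad Z=yx,\qquad v=x,\qquad \Ls=H^2,\qquad K=1.$$
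We have $Z>1$, $vZ>1$ and $vZ^{-1}=y^{-1}<1$. This gives the first two
hypotheses.

The third follows from the usual ping-pong estimate. The elements $Z$ and
$Z'=vZv^{-1}$ freely generate a free group $F$. Let $R$ be the projection of
$\ell^2(F)$ onto the span of the reduced words beginning with a nonzero
power of $Z$. The operators $Z^k(1-R)$, $k\in\Z$, have mutually orthogonal
ranges, and so do the operators $Z'^kR$. Hence, for polynomials $f$ and $g$
bounded by $1$ on $\T$,
$$\|f(Z)\,v\,g(Z)^*\|=\|f(Z)g(Z')^*\|
\le\|f(Z)(1-R)\|+\|g(Z')R\|\le\|f\|_{L^2(\T)}+\|g\|_{L^2(\T)}.$$
It remains to note that $\|\kappa_n\|_{L^2(\T)}\to0$.

ii) Let $N=\ker\chi$, which is nontrivial since $H$ is not abelian. Let
$\N\subset\M$ be the von Neumann algebra generated by $N$. For $t\in\R$ put
$$\K_t=\bigcap\,\{hH^2\;:\;h\in H,\ \chi(h)<t\}.$$
These subspaces decrease as $t$ increases, and $h\K_t=\K_{t+\chi(h)}$ for
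$h\in H$. In particular they reduce $\N$. As $\chi(h)<0$ implies $h<1$, we
have
\begin{equation}\label{nest}
\K_t\subset H^2\subset\K_0,\qquad t>0.
\end{equation}
Since $N$ contains an element greater than $1$, the vector $1$ is orthogonal
to $\K_t$ for $t>0$. Thus
\begin{equation}\label{level zero}
\ell^2(N)\subset\K_0\ominus\K_t,\qquad t>0.
\end{equation}

Below we will construct a nonzero projection $e\in\N$, a unitary $Z$ of
$e\M e$, and an operator $v\in\M$ with $v^*v=e$, such that for some $s>0$
and $\rho\in\R$ and all $t\in\R$
\begin{equation}\label{shifts}
Z\K_t\subset\K_{t+s},\qquad v\K_t\subset\K_{t+\rho},\qquad
v\K_t^\perp\subset\K_{t+\rho}^\perp.
\end{equation}
Let us see that this gives the first two hypotheses of Theorem
\ref{criterion}, with $\Ls=e\K_0$ and any $K$ such that $Ks>|\rho|$. We have
$Z\Ls\subset e\K_s\subset\Ls$. By (\ref{level zero}), the vector $e$ belongs
to $\Ls$ and is orthogonal to $Z\Ls$. Further, $Z^K\Ls\subset\K_{Ks}$ and
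$e\K_{-Ks}\subset Z^{-K}\Ls$. The latter inclusion implies
$eL^2\ominus Z^{-K}\Ls\subset\K_{-Ks}^\perp$. The second hypothesis now
follows from (\ref{nest}) and (\ref{shifts}).

For the construction, note that $H$ is generated by the elements $z$ with
$\chi(z)>0$. Each of them defines a trace preserving automorphism
$\alpha_z(x)=zxz^{-1}$ of $\N$. There are three cases.

\smallskip

{\it Case 1. Some $\alpha=\alpha_z$ with $\chi(z)>0$ acts nontrivially on
the centre of $\N$.} Take a central projection $e_0$ with
$\alpha(e_0)\ne e_0$, and put $e=e_0(1-\alpha(e_0))$. Then $e\ne0$, because
$\alpha$ preserves the trace, and $e\,\alpha(e)=0$. Define
$$e_k=e\,\alpha^{-k}(e)\prod_{0<j<k}\big(1-\alpha^{-j}(e)\big),\qquad
k\ge1.$$
By Poincar\'e recurrence, $(e_k)$ and $(\alpha^k(e_k))$ are both partitions
of $e$. So the first return operator $Z=\sum_{k\ge1}z^ke_k$ is a unitary of
$e\M e$. Put $v=ze$. Then (\ref{shifts}) holds with $s=\rho=\chi(z)$. The
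third hypothesis is trivial, since $ev=0$.

\smallskip

{\it Case 2. All these automorphisms fix the centre of $\N$, and $\N$ is not
commutative.} There is a nonzero partial isometry $v\in\N$ such that
$e=v^*v$ is orthogonal to $vv^*$. Fix $z$ with $\chi(z)>0$. The projections
$e$ and $\alpha_z(e)$ have the same centre-valued trace. Hence there is
$w\in\N$ with $w^*w=\alpha_z(e)$ and $ww^*=e$. Then $Z=wze$ is a unitary of
$e\M e$, and (\ref{shifts}) holds with $s=\chi(z)$ and $\rho=0$. Again
$ev=0$.

\smallskip

{\it Case 3. $\N$ is commutative and all these automorphisms are trivial.}
Now $N$ is central in $H$. Choose noncommuting $z,y\in H$ with $\chi(z)>0$,
and let $w=yzy^{-1}z^{-1}\in N$. Since $G$ is torsion-free, the spectral
distribution of $w$ is Haar measure on $\T$. So the spectral projection $e$
of $w$ corresponding to $\{\eta\in\T:{\rm Re}\,\eta\le0\}$ is nonzero. It
commutes with $H$. Put $Z=ze$ and $v=ye$. Then (\ref{shifts}) holds with
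$s=\chi(z)$ and $\rho=\chi(y)$. From $vZ=wZv$ we get
$$\|\kappa_n(\bar\zeta Z)\,v\,\kappa_n(\bar\xi Z)^*\|
\le\max\big\{|\kappa_1(\bar\zeta t)\,\kappa_1(\bar\xi\eta t)|\;:\;
t,\eta\in\T,\ {\rm Re}\,\eta\le0\big\}^n.$$
The product on the right has modulus $1$ only for $t=\zeta$ and
$\eta=\xi\bar\zeta$. Thus the maximum is less than $1$ whenever
${\rm Re}\,(\xi\bar\zeta)>0$, and the third hypothesis holds on any open arc
of length $\pi/2$.\cqd

Combining Theorem \ref{groups} with Corollary \ref{abelian}, we arrive at
the following dichotomy.

\begin{cor}\label{dichotomy}
Let $G$ be a bi-ordered group or, more generally, a group with a Conradian
order. Then the following are equivalent:
\begin{enumerate}[\rm i)]
\item $G$ is abelian;
\item every Toeplitz operator on $\ell^2(G_+)$ has connected spectrum;
\item some nonempty compact subset of $\C$ is not a Hausdorff limit of
spectra of Toeplitz operators on $\ell^2(G_+)$.
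\end{enumerate}
\end{cor}

\pf Corollary \ref{abelian} gives i) $\Rightarrow$ ii). A Hausdorff limit of
connected compact sets is connected, so ii) $\Rightarrow$ iii). Finally,
iii) $\Rightarrow$ i) follows from Conrad's theorem and Theorem
\ref{groups}.\cqd

\begin{rk}
In case i) of Theorem \ref{groups} the symbols can be taken in the group
ring $\C G$. Indeed, the operators $a$ and $b$ in the proof of Theorem
\ref{criterion} then lie in the C*-algebra generated by $Z$ and $v$. The two
strict inequalities used at the end of that proof persist under small
perturbations of $a$ and $b$. So, in contrast with the abelian case, even
finitely supported symbols give spectra with arbitrarily many components.
\end{rk}

\begin{rk}
We have not proved that Widom's theorem fails for {\it every} noncommutative
$\M$. In particular, we do not know whether Corollary \ref{dichotomy} holds
for all left orders. By Theorem \ref{groups}, a nonabelian exception could
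contain no nonabelian free subgroup, and its order could not be Conradian on
any nonabelian subgroup.
\end{rk}

\end{document}
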